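\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\Tw}{T_{\mathrm{w}}}

\begin{document}

\title{Enumeration of simple topological graphs by crossing parities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A drawing of a graph is {\em simple\/} if no two edges share more than one point. Kyn\v cl proved that the simple drawings of a graph with $n$ vertices and $m$ edges give rise to at most $2^{O(n^2\log(2+m/n))}$, and at most $2^{O(mn^{1/2}\log n)}$, different sets of crossing pairs of edges. For graphs with no isolated vertices that are not close to a star, he also proved the lower bound $2^{\Omega(\max(m,n\log n))}$.

We give a short self-contained proof of all three bounds. We put the vertices on a line and record, for each edge, only the parity of the number of times it crosses each gap between the vertices. Both upper bounds then follow from one lemma, proved by encoding two words of parentheses. The lower bound $2^{\Omega(m)}$ comes from drawing the edges as semicircles.
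\end{abstract}

\section{Introduction}\label{sec_intro}

Let $G=(V,E)$ be a finite graph with no loops or multiple edges. In a {\em drawing\/} of $G$, also called a {\em topological graph}, the vertices are distinct points of the plane and each edge is a simple curve that joins its endpoints and avoids the other vertices. Apart from common endpoints, edges meet only in finitely many proper crossings, each involving exactly two edges. The drawing is {\em simple\/} if no two edges share more than one point. Thus only {\em independent\/} edges, those with no common endpoint, can cross in a simple drawing.

Two drawings of the labeled graph $G$ are {\em weakly isomorphic\/} if the same pairs of edges cross in both. We write $\Tw(G)$ for the number of simple drawings of $G$ up to weak isomorphism, and $\Delta(G)$ for the maximum degree of $G$. Logarithms are to base $2$.

For complete graphs, the bounds $2^{\Omega(n^2)}\le \Tw(K_n)\le 2^{O(n^2\log n)}$ go back to Pach and T\'oth~\cite{PT06} and to Kyn\v cl; see~\cite[Theorem 1]{K13}. The upper bound holds because the cyclic orders of the edges around the vertices determine the crossing pairs. This fails for general graphs, for which Kyn\v cl obtained the following result.

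\begin{theorem}\label{thm_main}{\rm\cite[Theorem 2]{K13}}
Every graph $G$ with $n$ vertices and $m$ edges satisfies
$$\Tw(G)\le 2^{O(n^2\log(2+m/n))}\qquad\text{and}\qquad \Tw(G)\le 2^{O(mn^{1/2}\log n)}.$$
Fix $\varepsilon>0$. If $G$ has no isolated vertices, and $m>(1+\varepsilon)n$ or $\Delta(G)<(1-\varepsilon)n$, then
$$\Tw(G)\ge 2^{\Omega(\max(m,\,n\log n))}.$$
\end{theorem}

In~\cite{K13} the first bound is written with $\log(m/n)$. The term $2$ only keeps the bound meaningful when $m/n$ is close to $1$ or smaller. The second bound is stated there for $m<n^{3/2}$, the range where it is of interest. In the lower bound the implied constant depends on $\varepsilon$, and $n$ is large in terms of $\varepsilon$.

Applied to a matching, Theorem~\ref{thm_main} shows that $n$ pseudosegments have at most $2^{O(n^{3/2}\log n)}$ intersection graphs. Fox, Pach and Suk~\cite{FPS24} constructed $2^{\Omega(n^{4/3})}$ such graphs and proved the upper bound $2^{O(n^{4/3}\log^2 n)}$ for $x$-monotone pseudosegments. For unrestricted simple drawings, we know of no earlier proof of Theorem~\ref{thm_main} besides the original one. Our aim is to give a simpler proof of the whole theorem.

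The original proof of the upper bounds first makes the drawing connected. It then builds a tree out of $O(n)$ portions of edges, counts such trees, and cuts the sphere along the tree. The resulting chords are sorted into types, and the crossing pairs are recovered from the types by an analysis of ``ladders'' taken from~\cite{K11}. The types are counted by two separate arguments, one for stars and one for sets of $\sqrt n$ edges.

In Section~\ref{sec_upper} we instead draw a line through the vertices and keep only the parities of its crossings with the edges. The crossing pairs are recovered from a single congruence. The line may cross the edges any polynomial number of times, so it is easy to construct, and nothing about it has to be counted except the order of the vertices. One counting lemma then covers stars and sets of $\sqrt n$ edges at once. The lower bound is proved in Section~\ref{sec_lower}.

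Several ingredients are borrowed. From~\cite{K13} we take the two partitions of the edge set and the idea of listing the crossed arcs while describing the others by multiplicities. The latter is related to normal coordinates~\cite{SSS02}. Following the contour of a spanning tree to get a curve through all vertices is a device used by Pach and Wenger~\cite{PW01}, and the removal of empty bigons is classical~\cite{HS85}. The parity argument is of the kind used in the Hanani--Tutte theory~\cite{T70}. Kyn\v cl~\cite{K20} applied a close variant to complete graphs, with a spanning star in the role of our line. Our second lower bound construction is a variant of the second construction in~\cite{K13}.

\section{Preliminaries}\label{sec_prelim}

We regard the plane as the sphere with one point removed. A homeomorphism of the sphere does not affect which edges cross. Every drawing is homeomorphic to a polygonal one, so we may speak of thin neighborhoods of curves. By the Jordan--Sch\"onflies theorem, every closed topological disc in the sphere can be mapped onto a hemisphere by a homeomorphism of the sphere. See~\cite{MT01} for these facts.

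We also use the fact that two closed curves in the plane in general position cross an even number of times. The curves may intersect themselves, and self-intersections are not counted.

Let $\ell$ be the $x$-axis. Two pairs of points of $\ell$ {\em interleave\/} if they are of the form $\{a,c\}$ and $\{b,d\}$ with $a<b<c<d$. Two curves with ends on $\ell$ {\em interleave\/} if their pairs of ends do. Disjoint curves on the same side of $\ell$ never interleave. A set of pairwise noninterleaving edges on $n$ points of $\ell$ forms an outerplanar graph, and so it has at most $2n$ elements.

\section{The upper bounds in Theorem~\ref{thm_main}}\label{sec_upper}

We prove that
\begin{equation}\label{eq_upper}
\Tw(G)\le 2^{O(\min(n^2,\;m\sqrt n)\cdot\log n)}.
\end{equation}
This contains the second bound, and it also implies the first. Indeed, if $m\ge n^{5/4}$, then $n^2\log n\le 4n^2\log(m/n)$. If $m<n^{5/4}$, then $m\sqrt n\log n=O(n^2)$.

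Deleting an isolated vertex does not change $\Tw(G)$ and does not increase the right side of~\eqref{eq_upper}. The case $m=0$ is trivial. So we assume that $n\ge 2$ and $m\ge n/2$.

\subsection{A construction of an aligned drawing}

Call a simple drawing {\em aligned\/} if
\begin{enumerate}
\item[(a)] all vertices lie on $\ell$, and every edge leaves both its endpoints into the open lower half-plane;
\item[(b)] every other point of the drawing on $\ell$ belongs to just one edge, which properly crosses $\ell$ there; we call such points {\em passages\/};
\item[(c)] there are at most $n^4$ passages.
\end{enumerate}

\begin{lemma}\label{lem_aligned}
Every simple drawing of $G$ is weakly isomorphic to an aligned drawing.
\end{lemma}

\begin{proof}
Regard the drawing as a plane graph $P$ whose nodes are the vertices and the crossings. The crossings cut each edge of $G$ into at most $m$ pieces, so $P$ has at most $m^2$ edges. Extend $P$ to a connected plane graph by auxiliary edges and choose a spanning tree $S$ of the result.

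Let $U$ be the union of small discs around the nodes and thin bands along the edges of $S$. Since $S$ is a tree, $U$ is a closed topological disc. Its boundary misses $S$ and crosses each edge of $P$ outside $S$ twice, once near each end. Thus it crosses the original drawing at most $2m^2\le n^4$ times.

For every vertex $v$ of $G$, cut a narrow notch into $U$, leading from the boundary to $v$ and otherwise avoiding the drawing. The remaining closed disc has all vertices of $G$ on its boundary, and every edge leaves its endpoints into the interior of this disc. No new crossings with the boundary arise. Now apply a homeomorphism of the sphere that maps the interior of the disc onto the open lower half-plane and sends a boundary point outside the drawing to infinity.
\end{proof}

\subsection{Signatures of edges}

The vertices of an aligned drawing divide $\ell$ into $n+1$ open intervals, the {\em gaps}, which we number $0,1,\dots,n$ from the left. The {\em signature\/} $\sigma(e)\subseteq\{0,1,\dots,n\}$ of an edge $e$ is the set of gaps that contain an odd number of passages of $e$.

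\begin{lemma}\label{lem_parity}
In an aligned drawing, the order of the vertices on $\ell$ and the signatures of the edges determine which pairs of edges cross.
\end{lemma}

\begin{proof}
Let $e$ and $f$ be independent edges. Let $p(e,f)$ be the number of passages of $e$ between the endpoints of $f$. Let $i(e,f)$ be $1$ if $e$ and $f$ interleave and $0$ otherwise.

Join the endpoints of $e$ by a curve $e'$ running just above $\ell$, and the endpoints of $f$ by a similar curve $f'$, so that $e'$ and $f'$ cross exactly $i(e,f)$ times. The curve $f'$ crosses $e$ once near each passage of $e$ between the endpoints of $f$. It meets $e$ nowhere else, because near its endpoints $e$ lies below $\ell$. The same holds for $e'$ and $f$. The closed curves $e\cup e'$ and $f\cup f'$ cross an even number of times, so
$$|e\cap f|\equiv p(e,f)+p(f,e)+i(e,f)\pmod 2.$$
The given data determine the right side modulo $2$, and the left side is $0$ or $1$.
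\end{proof}

\subsection{Counting signatures}

Call a set $F\subseteq E$ {\em light\/} if $|F|\le n$ and at most $n$ pairs of edges of $F$ are independent. This is a property of the abstract graph. In every simple drawing, the edges of a light set have at most $n$ crossings among themselves.

\begin{lemma}\label{lem_count}
Let $F\subseteq E$ be light. Over all aligned drawings of $G$, the list $(\sigma(e))_{e\in F}$ takes at most $2^{O(n\log n)}$ values.
\end{lemma}

\begin{proof}
Take an aligned drawing and erase the edges outside $F$, keeping all vertices. Call the vertices and the remaining passages {\em stops}. The passages cut the edges of $F$ into {\em arcs}, each either {\em upper\/} or {\em lower}. Every passage is an end of exactly one upper and exactly one lower arc.

We first simplify the drawing. Suppose that an arc $\alpha$ joins two passages $p,q$ with no stop between them. Let $B$ be the closed disc bounded by $\alpha$ and the segment $pq$. Any other arc on the same side of $\ell$ has both ends outside $B$, so it crosses $\alpha$ an even number of times. As the drawing is simple, this number is zero. Hence the drawing meets $B$ only in $\alpha$, and we can push $\alpha$ through $B$ to the other side of $\ell$ without changing any crossings of edges. This removes two passages of the same edge from the same gap, so the signatures are unchanged. After finitely many such steps,
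\begin{equation}\label{eq_reduced}
\text{no arc joins two passages that are consecutive stops.}
\end{equation}

Number the stops $1,2,\dots,N$ from the left, where $N\le n^4+n$. Call an arc {\em special\/} if it ends at a vertex or contains a crossing, and {\em ordinary\/} otherwise. Since $F$ is light, there are at most $2|F|+2n\le 4n$ special arcs.

Define the {\em upper word}, of length $N$, as follows. Its $k$th letter is $\mathtt L$ if stop $k$ is the left end of an ordinary upper arc, $\mathtt R$ if it is the right end of one, and $*$ otherwise. The ordinary upper arcs are pairwise disjoint, so no two interleave. They can therefore be recovered from the word by matching the letters $\mathtt L$ and $\mathtt R$ as left and right parentheses.

The letter $*$ occurs only at vertices and at ends of special arcs, hence at most $9n$ times. Its occurrences split the word into at most $9n+1$ blocks, possibly empty. Two consecutive letters $\mathtt{LR}$ would be matched to each other, which is excluded by~\eqref{eq_reduced}. So every block has the form $\mathtt R^a\mathtt L^b$ with $0\le a,b\le N$. The {\em lower word\/} is defined in the same way and has the same properties.

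Now record
\begin{itemize}
\item the positions of the vertices among the stops;
\item for each special arc, its two ends, its side of $\ell$, and the edge it belongs to;
\item for each of the two words, the exponents $a,b$ of its blocks, in order.
\end{itemize}
The record consists of $O(n)$ integers between $0$ and $n^4+n$, so there are $2^{O(n\log n)}$ possible records. It determines the ends of all upper and lower arcs. The first arc of an edge $e\in F$ is special, so the record identifies it. Starting there and switching to the arc on the other side at each passage, we find all passages of $e$. Together with the positions of the vertices, they give $\sigma(e)$.
\end{proof}

\subsection{Proof of the upper bounds}

Suppose that $E$ is partitioned into $t\ge 1$ light sets. There are $n!$ orders of the vertices, so Lemmas~\ref{lem_aligned}, \ref{lem_parity} and~\ref{lem_count} give
$$\Tw(G)\le n!\cdot\left(2^{O(n\log n)}\right)^t=2^{O(tn\log n)}.$$
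Every star is light. Assigning each edge to one of its endpoints, we get a partition with $t\le n$. Every set of at most $\lceil\sqrt n\,\rceil$ edges is also light, since $\binom{\lceil\sqrt n\,\rceil}{2}\le n$. This gives a partition with $t\le\lceil m/\sqrt n\,\rceil$, which is $O(m/\sqrt n)$ because $m\ge n/2$. The better of the two partitions yields~\eqref{eq_upper}. \qed

\section{The lower bound in Theorem~\ref{thm_main}}\label{sec_lower}

We construct $2^{m-2n}$ weakly nonisomorphic drawings of an arbitrary graph, and $2^{\Omega(n\log n)}$ such drawings under the assumptions of the theorem. This suffices: if $m\ge 4n$, then $m-2n\ge m/2$, and otherwise $\max(m,n\log n)=O(n\log n)$. In both constructions, points where three or more edges cross are removed by a small perturbation, which does not change the crossing pairs.

\subsection{The first construction}

We use the well-known two-page book drawings; see, for example,~\cite{A13}.

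\begin{lemma}\label{lem_book}
Every graph $G$ with $n$ vertices and $m$ edges satisfies $\Tw(G)\ge 2^{m-2n}$.
\end{lemma}

\begin{proof}
Place the vertices on $\ell$ and draw each edge as a semicircle above or below $\ell$. Every such drawing is simple, and two edges cross exactly when they interleave and lie on the same side.

Let $M\subseteq E$ be a maximal set of pairwise noninterleaving edges, so $|M|\le 2n$. Draw $M$ above $\ell$ and choose the sides of the other edges freely. By maximality, each edge $e\notin M$ interleaves with some edge of $M$, and it crosses that edge if and only if $e$ is drawn above $\ell$. Hence the $2^{m-|M|}$ choices give pairwise weakly nonisomorphic drawings.
\end{proof}

\subsection{The second construction}

Let $G$ satisfy the assumptions of the lower bound in Theorem~\ref{thm_main}, and let $n$ be large in terms of $\varepsilon$. For every vertex $x$ fix a neighbor $c(x)$. As in~\cite{K13}, we move many vertices independently across a fixed subgraph with many edges.

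\begin{lemma}\label{lem_partition}
There are disjoint sets $X,W\subseteq V$ such that $|X|=\Omega(n)$, the induced subgraph $G[W]$ has $\Omega(n)$ edges, and $c(x)\notin X\cup W$ for every $x\in X$.
\end{lemma}

\begin{proof}
Let $z$ be a vertex of degree $\Delta=\Delta(G)$. If $m>(1+\varepsilon)n$, then $m-\Delta>\varepsilon n$. If $\Delta<(1-\varepsilon)n$, then more than $\varepsilon n-1$ other vertices are nonadjacent to $z$. Each of them lies in an edge avoiding $z$, so $m-\Delta>(\varepsilon n-1)/2$. In both cases $m-\Delta\ge\varepsilon n/4\ge\varepsilon\Delta/4$. Hence $m-\Delta\ge\delta m$, where $\delta=\varepsilon/(4+\varepsilon)$.

The number of pairs $(x,f)\in V\times E$ such that $f$ contains neither $x$ nor $c(x)$ is at least
$$\sum_{x\in V}(m-\Delta-\deg x)\ge \delta mn-2m\ge \delta mn/2.$$
Put each vertex independently and uniformly at random into one of three sets $V_1,V_2,W$. Let $X=\{x\in V_1: c(x)\in V_2\}$ and let $h$ be the number of edges of $G[W]$. Each pair counted above satisfies $x\in X$ and $f\subseteq W$ with probability $3^{-4}$. So for some outcome $|X|\cdot h\ge\delta mn/162$. Since $h\le m$ and $|X|\le n$, we get $|X|\ge\delta n/162$ and $h\ge\delta m/162\ge\delta n/324$.
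\end{proof}

Take $X$ and $W$ from Lemma~\ref{lem_partition}, and let $H=G[W]$ have $h$ edges. All edges will be straight-line segments. Fix positions for the vertices outside $X$, with no three on a line. For $x\in X$, call a set $A\subseteq E(H)$ {\em attainable for $x$\/} if there is a nonempty open set of positions of $x$ for which $A$ is exactly the set of edges of $H$ crossed by the edge $xc(x)$.

Given $f\in E(H)$, choose an interior point $p$ of $f$ that lies on no other line through two fixed vertices. Then $p$ lies on no other edge of $H$, and the segment from $c(x)$ to $p$ contains no vertex of $H$. The positions of $x$ close to $p$ on the two sides of $f$ therefore give two attainable sets with symmetric difference $\{f\}$. So the sets attainable for $x$ have at least $h$ different pairwise symmetric differences, and there are at least $\sqrt h$ such sets.

Choose an attainable set for each $x\in X$. Since $H$ and all the vertices $c(x)$ with $x\in X$ are fixed, these choices can be realized simultaneously, with no three vertices on a line. The resulting drawings are simple, and different choices give different sets of crossing pairs. Thus
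$$\Tw(G)\ge h^{|X|/2}=2^{\Omega(n\log n)},$$
and Theorem~\ref{thm_main} is proved. \qed

\section{Concluding remarks and open problems}

Like the original proof, ours counts each part of the edge partition separately. For complete graphs this is wasteful: by a different method, which we have not revisited here, Kyn\v cl~\cite[Theorem 3]{K13} showed that $\Tw(K_n)\le 2^{n^2\alpha(n)^{O(1)}}$, where $\alpha$ is the inverse Ackermann function. By Lemma~\ref{lem_parity}, a better joint bound on the signatures of all edges would narrow the following gaps, left by~\cite{K13} and~\cite{FPS24}.

\begin{problem}
Is $\Tw(G)\le 2^{O(n^2)}$ for every graph $G$ with $n$ vertices? Is $\Tw(G)\le 2^{n^{4/3+o(1)}}$ when $G$ is a matching?
\end{problem}

\begin{thebibliography}{99}

\bibitem{A13}
B. M. \'Abrego, O. Aichholzer, S. Fern\'andez-Merchant, P. Ramos and G. Salazar,
The 2-page crossing number of $K_n$,
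{\em Discrete Comput. Geom.} {\bf 49} (2013), 747--777.

\bibitem{FPS24}
J. Fox, J. Pach and A. Suk,
Enumeration of intersection graphs of $x$-monotone curves,
arXiv:2405.20547. Preliminary version in {\em Graph Drawing and Network Visualization (GD 2024)}, LIPIcs, 4:1--4:12.

\bibitem{HS85}
J. Hass and P. Scott,
Intersections of curves on surfaces,
{\em Israel J. Math.} {\bf 51} (1985), 90--120.

\bibitem{K11}
J. Kyn\v cl,
Simple realizability of complete abstract topological graphs in P,
{\em Discrete Comput. Geom.} {\bf 45} (2011), 383--399.

\bibitem{K13}
J. Kyn\v cl,
Improved enumeration of simple topological graphs,
{\em Discrete Comput. Geom.} {\bf 50} (2013), 727--770; arXiv:1212.2950.

\bibitem{K20}
J. Kyn\v cl,
Simple realizability of complete abstract topological graphs simplified,
{\em Discrete Comput. Geom.} {\bf 64} (2020), 1--27; arXiv:1608.05867.

\bibitem{MT01}
B. Mohar and C. Thomassen,
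{\em Graphs on Surfaces},
Johns Hopkins University Press, 2001.

\bibitem{PT06}
J. Pach and G. T\'oth,
How many ways can one draw a graph?,
{\em Combinatorica} {\bf 26} (2006), 559--576.

\bibitem{PW01}
J. Pach and R. Wenger,
Embedding planar graphs at fixed vertex locations,
{\em Graphs Combin.} {\bf 17} (2001), 717--728.

\bibitem{SSS02}
M. Schaefer, E. Sedgwick and D. \v Stefankovi\v c,
Algorithms for normal curves and surfaces,
{\em Computing and Combinatorics (COCOON 2002)}, Lecture Notes in Comput. Sci. 2387, Springer, 2002, 370--380.

\bibitem{T70}
W. T. Tutte,
Toward a theory of crossing numbers,
{\em J. Combin. Theory} {\bf 8} (1970), 45--53.

\end{thebibliography}

\end{document}
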